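# A calculus proof that nearly round spheres are contractive, area-preserving images of the unit sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serres proved that if a metric on $\mathbb S^2$ is close enough to a round metric of radius $\rho<1$, then it is the image of the unit sphere under a contraction that preserves normalized area. We give a one-page proof using only calculus. The inverse of the contraction is written down explicitly, and its differential is a triangular $2\times2$ matrix whose entries are estimated directly. The proof needs only $C^1$ closeness and gives an explicit threshold, of optimal order as $\rho\to1$.

## 1. Introduction

Let $g_0$ be the round metric of radius $1$ on $\mathbb S^2$, with area measure $\sigma$ and Levi-Civita connection $\nabla$. Norms are taken with respect to $g_0$. A *contraction* is a $1$-Lipschitz map.

E. Milman [8, Conjecture 4] conjectured that every $(\mathbb S^n,g)$ with $\mathrm{Ric}_g\ge(n-1)g$ is the image of the unit sphere under a contraction that preserves normalized volume. The first positive result was the following.

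**Theorem A** (Serres [11, Theorem 2]). *Let $\alpha\in(0,1)$ and $v\in(0,4\pi)$, and put $\rho=\sqrt{v/4\pi}$. There is $\varepsilon_0>0$ such that, for every smooth metric $g$ on $\mathbb S^2$ of area $v$ with*
$$\|g-\rho^2g_0\|_{C^{5,\alpha}}\le\varepsilon_0,$$
*there is a contraction $T:(\mathbb S^2,g_0)\to(\mathbb S^2,g)$ with $T_\#(\rho^2\sigma)=\mathrm{vol}_g$.*

### Previous proofs

I know of three proofs in the literature.

1. Serres [11] applies the Kim–Milman construction along the normalized Ricci flow. He uses Hamilton's convergence theorem, continuous dependence of the flow on its initial data, the maximum principle and Schauder estimates.

2. Ge and Serres [5] extend the theorem to all dimensions and to $C^{0,\alpha}$ closeness, and show that the optimal transport map is a contraction. They use McCann's theorem, the Monge–Ampère regularity theory of Loeper and Liu–Trudinger–Wang, and a compactness argument.

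3. Aryan, Han and Zhu [2] prove Milman's conjecture in full for $n=2$, which implies Theorem A. They use the Weyl embedding theorem in $\mathbb S^3$ and the existence and convergence theory of inverse mean curvature flow.

The unrestricted conjecture is false for $n\ge3$ [1, 7].

### What is new

For a symmetric $2$-tensor $k$, let $\|k\|_{C^1}$ be the supremum of the numbers $|k(u,u)|$ and $|(\nabla_wk)(u,u)|$ over unit tangent vectors $u,w$ at a common point.

**Theorem 1.** *Let $0<\rho<1$, and let $g$ be a $C^1$ metric on $\mathbb S^2$ of area $4\pi\rho^2$ such that*
$$\|\rho^{-2}g-g_0\|_{C^1}\le\frac{1-\rho}{8}.$$
*Then there is a homeomorphism $T:(\mathbb S^2,g_0)\to(\mathbb S^2,g)$ with $\mathrm{Lip}(T)<1$ and $T_\#(\rho^2\sigma)=\mathrm{vol}_g$.*

Theorem 1 contains Theorem A. Indeed, $\|\cdot\|_{C^1}\le K\|\cdot\|_{C^{5,\alpha}}$, where $K$ depends only on the convention for the Hölder norm, so one can take $\varepsilon_0=\rho^2(1-\rho)/(8K)$.

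The contribution of this note is the proof, which is given in full in Section 2. It solves no differential equation and uses no curvature or compactness argument. Its only tools are the inverse function theorem and the change of variables formula. It does not recover the stronger conclusions of [2] or [5].

Two of the ingredients are known. As in [5, 11], the factor $\rho<1$ absorbs a small distortion, so it suffices to transport $\sigma$ onto a nearby measure with Lipschitz constant close to $1$. The transport we use is the triangular rearrangement of Rosenblatt [10] and Knothe [6].

Such a transport could also be obtained by other known methods. One can integrate Moser's flow after solving a divergence equation with estimates [3, 9], or patch together triangular maps on cubes using a partition of unity [9]. Fathi, Mikulincer and Shenfeld [4] obtain bounds of this kind on spheres from Hessian estimates for the heat semigroup.

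Our observation is that on $\mathbb S^2$ a single triangular map, in height and longitude, is enough. These coordinates are singular at the poles, but identity (3) below shows that the singularities cancel.

## 2. The proof

**Lemma 2.** *Let $0\le\delta<1/7$, and let $f\in C^1(\mathbb S^2)$ satisfy*
$$\int f\,d\sigma=4\pi,\qquad |f-1|\le\delta,\qquad|\nabla f|\le\delta f .$$
*Then there is a homeomorphism $T$ of $(\mathbb S^2,g_0)$ with $T_\#\sigma=f\sigma$ and $\mathrm{Lip}(T)\le(1-7\delta)^{-1}$.*

*Proof.* Away from the poles, use the height $z\in(-1,1)$ and the longitude $\theta\in\mathbb R/2\pi\mathbb Z$ as coordinates. With $r=\sqrt{1-z^2}$,
$$g_0=r^{-2}dz^2+r^2d\theta^2,\qquad d\sigma=dz\,d\theta,$$
so $(r\,\partial_z,\;r^{-1}\partial_\theta)$ is an orthonormal frame.

**The map.** Let $m(z)=\frac1{2\pi}\int_0^{2\pi}f(z,t)\,dt$, and define $S(z,\theta)=(Z,\Theta)$ by
$$
Z=-1+\int_{-1}^z m(s)\,ds,\qquad \Theta=\frac1{m(z)}\int_0^\theta f(z,t)\,dt. \tag{1}
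$$
The function $Z$ increases strictly from $-1$ to $1$. For fixed $z$, the function $\Theta$ is strictly increasing in $\theta$, and $\Theta(z,\theta+2\pi)=\Theta(z,\theta)+2\pi$. The Jacobian of $S$ is $Z_z\Theta_\theta=f>0$. Hence $S$ is a $C^1$ diffeomorphism of the sphere minus the poles, and it extends to a homeomorphism of $\mathbb S^2$ fixing the poles.

By change of variables, $\sigma(S(E))=\int_Ef\,d\sigma$ for every Borel set $E$. Thus $T=S^{-1}$ satisfies $T_\#\sigma=f\sigma$.

Put $R=\sqrt{1-Z^2}$. In the orthonormal frames at $(z,\theta)$ and $(Z,\Theta)$,
$$
dS=\begin{pmatrix}\dfrac rR\,m&0\\[3mm] rR\,\Theta_z&\dfrac Rr\,\dfrac fm\end{pmatrix}. \tag{2}
$$

**The diagonal entries.** We have
$$
\frac{R^2}{r^2}=\frac{1+Z}{1+z}\cdot\frac{1-Z}{1-z}
=\left(\frac1{1+z}\int_{-1}^zm\right)\left(\frac1{1-z}\int_z^1m\right), \tag{3}
$$
a product of two averages of $m$. So $f$, $m$ and $R/r$ all lie in $[1-\delta,1+\delta]$. Both diagonal entries of (2) are therefore at least $(1-\delta)^2/(1+\delta)\ge1-3\delta$.

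**The off-diagonal entry.** For $0\le\theta\le2\pi$, write $\Theta=2\pi A/(A+B)$, where
$$A=\int_0^\theta f(z,t)\,dt,\qquad B=\int_\theta^{2\pi}f(z,t)\,dt.$$
Since $r|f_z|\le|\nabla f|\le\delta f$, we have $r|A_z|\le\delta A$ and $r|B_z|\le\delta B$. As $R\le1$,
$$
rR\,|\Theta_z|=2\pi R\,\frac{r\,|A_zB-AB_z|}{(A+B)^2}\le\pi\delta R\,\frac{4AB}{(A+B)^2}\le\pi\delta. \tag{4}
$$

**The Lipschitz bound.** Splitting (2) into its diagonal and off-diagonal parts gives
$$|dS(w)|\ge(1-3\delta-\pi\delta)|w|\ge(1-7\delta)|w|.$$
Hence $\|dT\|\le(1-7\delta)^{-1}$ away from the poles. If $x$ and $y$ are joined by a shortest arc that avoids the poles, integrating along it gives
$$d_{g_0}(Tx,Ty)\le(1-7\delta)^{-1}d_{g_0}(x,y).$$
Such pairs are dense and $T$ is continuous, so the inequality holds for all $x,y$. ∎

*Proof of Theorem 1.* Put $\varepsilon=(1-\rho)/8$ and $\delta=\varepsilon/(1-\varepsilon)$. Then $\delta<1/7$, because $\varepsilon<1/8$.

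Using $g_0$, regard $h=\rho^{-2}g$ as a field of symmetric endomorphisms. Its eigenvalues lie in $[1-\varepsilon,1+\varepsilon]$. We have $\mathrm{vol}_g=\rho^2f\sigma$ with $f=\sqrt{\det h}$, so $\int f\,d\sigma=4\pi$ and $|f-1|\le\varepsilon\le\delta$. For a unit vector $w$, computing the trace in an orthonormal eigenbasis of $h$ gives
$$|\nabla_w\log f|=\tfrac12\left|\mathrm{tr}\,(h^{-1}\nabla_wh)\right|\le\frac{\varepsilon}{1-\varepsilon}=\delta .$$

Lemma 2 now gives a homeomorphism $T$ with $T_\#(\rho^2\sigma)=\mathrm{vol}_g$. Since $g\le\rho^2(1+\varepsilon)g_0$ and $\rho=1-8\varepsilon$, its Lipschitz constant from $g_0$ to $g$ is at most
$$
\frac{\rho\sqrt{1+\varepsilon}}{1-7\delta}
=\frac{\rho\,(1-\varepsilon)\sqrt{1+\varepsilon}}{1-8\varepsilon}
=(1-\varepsilon)\sqrt{1+\varepsilon}<1 .
$$
This proves Theorem 1, and with it Theorem A. ∎

## 3. Two complements

Neither statement in this section is needed for the proof above.

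**The map $T$ is a $C^1$ diffeomorphism of the whole sphere.** Let $x=(z,\theta)$ tend to a pole $p$. Then $f$ and $m$ tend to $f(p)$, and $R/r\to\sqrt{f(p)}$ by (3). By (4), the off-diagonal entry of (2) is at most $\pi\delta R$ in absolute value, so it tends to $0$. Finally, $\Theta-\theta\to0$ uniformly by (1). Hence, in a smooth chart around $p$, the difference between the frames at $x$ and at $S(x)$ tends to $0$.

It follows that $dS_x\to\sqrt{f(p)}\,\mathrm{Id}$. Since $S$ is continuous at $p$, it is $C^1$ there, with invertible differential.

**The order $1-\rho$ of the threshold is optimal.** Serres notes that his $\varepsilon_0$ tends to $0$ as $v\to4\pi$. The exact rate is linear.

**Proposition 3.** *Fix $\alpha\in(0,1)$, and let $\varepsilon_*(v)$ be the supremum of the admissible $\varepsilon_0$ in Theorem A. There are constants $c,C>0$ such that, for all $v<4\pi$ close enough to $4\pi$,*
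$$c\,(1-\rho)\le\varepsilon_*(v)\le C\,(1-\rho).$$

*Proof.* The lower bound follows from Theorem 1. For the upper bound, put $t=5(1-\rho)$ and
$$g=\rho^2\bigl(1+t(3z^2-1)\bigr)g_0 .$$
For $t<1$ this is a smooth metric. Its area is $4\pi\rho^2$, because $3z^2-1$ has mean zero on the sphere. Also $\|g-\rho^2g_0\|_{C^{5,\alpha}}\le C(1-\rho)$, with $C$ independent of $\rho$.

Write $z=\cos\varphi$. Every curve joining the poles has $g$-length at least
$$
\rho\int_0^\pi\sqrt{1+t(3\cos^2\varphi-1)}\,d\varphi
=\pi\Bigl(1-\frac t5\Bigr)\Bigl(1+\frac t4+O(t^2)\Bigr),
$$
which exceeds $\pi$ for small $t>0$. So $\mathrm{diam}(\mathbb S^2,g)>\pi$.

A contraction pushing $\rho^2\sigma$ to $\mathrm{vol}_g$ would have a closed image of full measure, and so would be onto. That would force $\mathrm{diam}(\mathbb S^2,g)\le\pi$. Hence no such contraction exists. ∎
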